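\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nodal solutions by a single shooting]{Isoparametric nodal solutions to the Yamabe equation by a single shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez and Petean proved that every isoparametric family on the round sphere with at least two principal curvatures carries, for each $k\geq1$, a solution of the Yamabe equation whose nodal set consists of exactly $k$ hypersurfaces of the family. We give a short elementary proof. The reduced ODE is singular at $0$ and $\pi$. We solve the regular Neumann problem on $[\eps,\pi-\eps]$ by the intermediate value theorem and let $\eps\to0$. One oscillation estimate, uniform in $\eps$, yields both the approximate solutions and their compactness.

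\textsc{Key words:} Yamabe equation; nodal solution; isoparametric hypersurface; shooting method; Pohozaev identity.

\textsc{2020 MSC:} 34B16, 34C10, 35B33, 58J05.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

This note gives a short proof that the Yamabe equation on the round sphere has solutions with any prescribed number of isoparametric nodal hypersurfaces.

For $n\geq3$ the equation is
\begin{equation}\label{Eq:Yamabe}
-\Delta u+\lambda u=\lambda|u|^{p_n-1}u\quad\text{on }\Sn,\qquad
\lambda=\frac{n(n-2)}4,\quad p_n=\frac{n+2}{n-2}.
\end{equation}
Its positive solutions describe conformal metrics of constant scalar curvature. Ding \cite{di} found infinitely many sign changing solutions by a variational argument with symmetries. Fern\'andez and Petean \cite{fp} prescribed the number of components of the nodal set, by looking for solutions that are constant along an isoparametric family.

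The geometry we need is due to M\"unzner \cite{m} (see also \cite[Chapter 3]{cr}). Let $S\subset\Sn$ be a closed connected isoparametric hypersurface with $\ell$ distinct principal curvatures. Their multiplicities take two, possibly equal, values $m_1,m_2\geq1$, and $\ell(m_1+m_2)=2(n-1)$. There is a smooth function $f$ from $\Sn$ onto $[-1,1]$ with
\begin{equation}\label{Eq:Munzner}
|\nabla f|^2=\ell^2(1-f^2),\qquad \Delta f=-\ell(n+\ell-1)f+\frac{\ell^2(m_2-m_1)}2 .
\end{equation}
The sets $f^{-1}(t)$, $|t|<1$, are connected, mutually diffeomorphic isoparametric hypersurfaces, and $S$ is one of them. The focal sets $f^{-1}(\pm1)$ are submanifolds of codimension at least two. For $u=w(\arccos f)$, equation \eqref{Eq:Yamabe} becomes the case $p=p_n$, $\mu=\lambda/\ell^2$ of
\begin{equation}\label{Eq:ODE}
w''+\frac{h(r)}{\sin r}\,w'+\mu\bigl(|w|^{p-1}w-w\bigr)=0\quad\text{on }(0,\pi),
\end{equation}
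where $h(r)=\frac{m_1+m_2}2\cos r-\frac{m_2-m_1}2$.

\begin{theorem}\label{Th:ODE}
Let $\mu,m_1,m_2>0$ and $p>1$ satisfy
\begin{equation}\label{Eq:Subcritical}
\frac{m_i+1}2<\frac{p+1}{p-1},\qquad i=1,2.
\end{equation}
For each integer $k\geq1$, equation \eqref{Eq:ODE} has a solution $w\in C^2[0,\pi]$ with $w'(0)=w'(\pi)=0$ and exactly $k$ zeroes in $[0,\pi]$. These zeroes are simple and lie in $(0,\pi)$.
\end{theorem}

For $p=p_n$, condition \eqref{Eq:Subcritical} reads $m_1,m_2<n-1$, so Theorem \ref{Th:ODE} contains \cite[Theorem 1.2]{fp}.

The proof rests on one fact. A solution that starts at rest at $r=\eps$ from a height at least $D$ in absolute value has more than $k$ zeroes, where $D$ \emph{does not depend on $\eps$}. We use this twice. As the height goes from $1$ (a constant solution) to $D$, we meet a solution of the Neumann problem on $[\eps,\pi-\eps]$ with exactly $k$ zeroes. Read from right to left, that solution also starts at rest and has only $k$ zeroes, so its height at $\pi-\eps$ is less than $D$ as well. This bound allows us to let $\eps\to0$.

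The geometric statement, which is \cite[Theorem 1.3]{fp}, follows.

\begin{theorem}\label{Th:Main}
Let $S\subset\Sn$ be a closed connected isoparametric hypersurface with $\ell\geq2$ distinct principal curvatures. For each integer $k\geq1$, equation \eqref{Eq:Yamabe} has a sign changing solution $u_k\in C^2(\Sn)$ whose nodal set has exactly $k$ components, all of them isoparametric hypersurfaces diffeomorphic to $S$. Furthermore, $\int_{\Sn}|u_k|^{p_n+1}\to\infty$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Since $\ell\geq2$, we have $m_1+m_2\leq n-1$, so $m_1,m_2<n-1$. Take $w$ from Theorem \ref{Th:ODE} with $p=p_n$ and $\mu=\lambda/\ell^2$. By Lemma \ref{Lemma:Lift} below, $u_k=w(\arccos f)$ solves \eqref{Eq:Yamabe}. It vanishes exactly on $k$ regular level sets of $f$, and changes sign across each. Let $\Omega$ be one of the $k+1$ regions they bound and let $\phi=u_k1_\Omega$, a nonzero Lipschitz function. The Sobolev inequality, and \eqref{Eq:Yamabe} tested with $\phi$, give
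\[
c\,\|\phi\|_{p_n+1}^2\leq\int_{\Sn}\bigl(|\nabla\phi|^2+\lambda\phi^2\bigr)=\lambda\|\phi\|_{p_n+1}^{p_n+1}
\]
with $c=c(n)>0$. Hence each of the $k+1$ regions contributes at least $(c/\lambda)^{n/2}$ to $\int_{\Sn}|u_k|^{p_n+1}$.
\end{proof}

The proof in \cite{fp} shoots from both singular points and looks for intersections of two curves in the phase plane. It uses a blow-up limit, an oscillation theorem of Haraux and Weissler \cite{hw}, the classification of positive solutions of \eqref{Eq:Yamabe} and the Jordan curve theorem, and one relative position of the curves requires a separate construction. Julio-Batalla and Petean \cite{jp} removed the use of the classification, and extended the result to the exponents \eqref{Eq:Subcritical} and to cohomogeneity one manifolds of positive Ricci curvature, keeping the rest of this scheme. Fern\'andez, Palmas and Petean \cite{fpp} combined double shooting with a Pohozaev identity and obtained at least $k$ zeroes for noncritical exponents. For $\ell=2$, Clapp, Salda\~na and Szulkin \cite{css} gave a variational proof through competitive systems and optimal partitions. Their solutions also have a least energy property, which we do not address. The proof of Theorem \ref{Th:ODE} given here uses only the basic theory of regular ODEs and the Arzel\`a--Ascoli theorem. No singular initial value problem is solved and no curves are matched.

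The individual tools are classical. Shooting for regular superlinear problems goes back to Ehrmann \cite{e}. The passage from a Pohozaev identity to large energy, and from there to fast rotation, is the method of Castro and Kurepa \cite{ck}. It was used on spheres in \cite{cf}, and its first half was applied to \eqref{Eq:ODE} in \cite{fpp}. For Neumann problems in balls and annuli, shooting from the constant solution is combined with a priori estimates in \cite{bcn}. What we add is the truncation at both ends, with an estimate uniform enough to serve also as the a priori bound at the far end.

Section \ref{Sec:Reduced} justifies the reduction and fixes notation. Section \ref{Sec:Zeroes} contains the oscillation estimate, and Section \ref{Sec:Proof} deduces Theorem \ref{Th:ODE} from it.

\section{The reduced equation and the angle of a solution}\label{Sec:Reduced}

We first check that solutions of the ODE give solutions on the whole sphere, focal sets included.

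\begin{lemma}\label{Lemma:Lift}
If $w\in C^2[0,\pi]$ solves \eqref{Eq:ODE} with $p=p_n$, $\mu=\lambda/\ell^2$ and $w'(0)=w'(\pi)=0$, then $u=w(\arccos f)$ belongs to $C^2(\Sn)$ and solves \eqref{Eq:Yamabe}.
\end{lemma}

\begin{proof}
Write $t=\cos r$ and $v(t)=w(r)$. Then
\[
v'(t)=-\frac{w'(r)}{\sin r},\qquad (1-t^2)v''(t)=w''(r)-w'(r)\cot r .
\]
As $t\to\pm1$, the first expression has finite limits and the second tends to $0$. So $u=v\circ f$ is $C^1$ and $du=v'(f)\,df$. Off the focal sets,
\[
\nabla^2u=v''(f)\,df\otimes df+v'(f)\nabla^2f,
\]
and by \eqref{Eq:Munzner} the first term tends to $0$ at the focal sets. At a focal point $df=0$, so $du$ is differentiable there with derivative $v'(f)\nabla^2f$. Thus $u\in C^2(\Sn)$. Taking the trace and using \eqref{Eq:Munzner} gives $\Delta u=\ell^2\bigl(w''+\frac{h}{\sin r}w'\bigr)$. Hence \eqref{Eq:Yamabe} holds off the focal sets, and everywhere by continuity.
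\end{proof}

From now on we work under the hypotheses of Theorem \ref{Th:ODE}. Put
\begin{gather*}
\rho(r)=\sin^{m_1}\tfrac r2\,\cos^{m_2}\tfrac r2,\qquad b(r)=\frac{h(r)}{\sin r}=\frac{\rho'(r)}{\rho(r)},\\
\varphi(t)=\mu(|t|^{p-1}t-t),\qquad G(t)=\int_1^{|t|}\varphi(s)\,ds\geq0,
\end{gather*}
so that \eqref{Eq:ODE} reads $(\rho w')'=-\rho\,\varphi(w)$. We have $rb(r)\to m_1$ as $r\to0$. If $a_0$ denotes the zero of $h$ in $(0,\pi)$, then $b>0$ on $(0,a_0)$ and $b<0$ on $(a_0,\pi)$. The reflection $r\mapsto\pi-r$ turns \eqref{Eq:ODE} into the same equation with $m_1$ and $m_2$ exchanged.

The energy of a solution satisfies
\begin{equation}\label{Eq:Energy}
E:=\tfrac12w'^2+G(w),\qquad E'=-b\,w'^2 .
\end{equation}
It is therefore nonincreasing on $(0,a_0]$ and nondecreasing on $[a_0,\pi)$. Since $|E'|\leq2|b|E$ and $G(t)\to\infty$ as $|t|\to\infty$, every solution extends to all of $(0,\pi)$. For $\eps\in(0,a_0)$ and $d\in\R$, let $w_{\eps,d}$ be the solution with
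\[
w_{\eps,d}(\eps)=d,\qquad w_{\eps,d}'(\eps)=0 .
\]
By uniqueness, $w_{\eps,1}\equiv1$ and $w_{\eps,-d}=-w_{\eps,d}$.

Let $w=w_{\eps,d}$ with $d>0$, and fix a scale $K>0$. Again by uniqueness, the vector $(Kw,-w')$ never vanishes. Its polar angle $\theta(r)$, normalized by $\theta(\eps)=0$, depends continuously on $d$ and satisfies
\begin{equation}\label{Eq:Angle}
\theta'=K\,\frac{w'^2+b\,ww'+w\varphi(w)}{K^2w^2+w'^2}.
\end{equation}
The zeroes of $w'$ are the points where $\theta\in\pi\Z$. The zeroes of $w$ are the points where $\theta\in\frac\pi2+\pi\Z$, and there $\theta'=K>0$. So $\theta$ meets each level in $\frac\pi2+\pi\Z$ at most once, going upwards. Consequently, for $r\geq\eps$,
\begin{equation}\label{Eq:Count}
w\text{ has exactly $j$ zeroes in }[\eps,r]\iff(j-\tfrac12)\pi\leq\theta(r)<(j+\tfrac12)\pi .
\end{equation}

\section{Zeroes near a singularity: a uniform estimate}\label{Sec:Zeroes}

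\begin{proposition}\label{Prop:Zeroes}
There is $\delta\in(0,a_0)$ with the following property. For each $k\geq1$ there is $D>1$ such that $w_{\eps,d}$ has at least $k+1$ zeroes in $(\eps,a_0)$ whenever $0<\eps\leq\delta$ and $|d|\geq D$.
\end{proposition}

\begin{proof}
We may assume $d\geq1$. Write $w=w_{\eps,d}$ and $m=m_1$. The letters $c,C$ denote positive constants that depend only on $\mu,p,m_1,m_2$.

\textbf{Step 1.} \emph{A Pohozaev inequality.}
By \eqref{Eq:Subcritical} we can fix $\kappa$ with $\frac{m-1}2<\kappa<\frac{m+1}{p+1}$. Let $P=\rho\,(rE+\kappa ww')$. From \eqref{Eq:Energy} and $(\rho ww')'=\rho\,(w'^2-w\varphi(w))$ we get
\[
P'=\rho\left[\Bigl(\kappa+\frac{1-rb}2\Bigr)w'^2+(1+rb)\,G(w)-\kappa\,w\varphi(w)\right].
\]
The last two terms in the bracket add up to $\mu\bigl(\frac{1+rb}{p+1}-\kappa\bigr)|w|^{p+1}+O(1+w^2)$ for $r\leq a_0$. Since $rb\to m$ as $r\to0$, we can fix $\delta\in(0,a_0/3)$ such that on $(0,3\delta]$ the coefficients of $w'^2$ and $|w|^{p+1}$ are bounded below by a positive constant. As $p>1$ and $\rho\leq1$, this gives
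\begin{equation}\label{Eq:Pohozaev}
P'\geq c\,\rho\,|w|^{p+1}-C\qquad\text{on }(0,3\delta].
\end{equation}

\textbf{Step 2.} \emph{As $d\to\infty$, $w'^2+|w|^{p+1}\to\infty$ uniformly for $r\in[2\delta,3\delta]$ and $\eps\in(0,\delta]$.}
On $[\eps,a_0]$ we have $w'^2\leq2E(\eps)=2G(d)\leq\mu d^{p+1}$. For $d$ large the number $\tau=d^{(1-p)/2}/(2\sqrt\mu)$ is at most $\delta$, and then $w\geq d/2$ on $[\eps,\eps+\tau]\subset[\eps,2\delta]$. On this interval $\rho(s)\geq cs^m\geq c(s-\eps)^m$. Also $P(\eps)=\eps\rho(\eps)G(d)\geq0$. Integrating \eqref{Eq:Pohozaev} from $\eps$ to $r\in[2\delta,3\delta]$, we obtain
\[
P(r)\geq c\,d^{p+1}\tau^{m+1}-C\geq c\,d^{\sigma}-C,\qquad\sigma=p+1-\frac{(m+1)(p-1)}2 .
\]
By \eqref{Eq:Subcritical}, $\sigma>0$. The claim follows because $P\leq C(1+w'^2+|w|^{p+1})$.

\textbf{Step 3.} \emph{Fast rotation.}
Use the angle $\theta$ with $K=2(k+1)\pi/\delta$, and let $B$ be the maximum of $|b|$ on $[2\delta,3\delta]$. There $b\,ww'\geq-\frac14w'^2-B^2w^2$, so the numerator of the fraction in \eqref{Eq:Angle} exceeds half its denominator by at least
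\[
\tfrac14w'^2+\mu|w|^{p+1}-\bigl(B^2+\mu+\tfrac12K^2\bigr)w^2 .
\]
By Step 2 and $p>1$, there is $D>1$, independent of $\eps\in(0,\delta]$, such that this is positive on $[2\delta,3\delta]$ for all $d\geq D$. Then $\theta'\geq K/2$ on that interval. So $\theta$ increases there by at least $(k+1)\pi$, and $w$ vanishes at least $k+1$ times.
\end{proof}

\section{Exactly $k$ zeroes: proof of Theorem \ref{Th:ODE}}\label{Sec:Proof}

Fix $k\geq1$. Choose $\delta$ and $D$ so that Proposition \ref{Prop:Zeroes} holds both for \eqref{Eq:ODE} and for its reflection. Let $0<\eps\leq\delta$, so that $\eps<a_0<\pi-\eps$. In this section $C$ may depend on $k$, but not on $\eps$.

\textbf{Step 1.} \emph{The truncated problem.}
For $d\in[1,D]$, let $\Theta(d)$ be the angle of $w_{\eps,d}$ at $\pi-\eps$, with $K=1$. The function $\Theta$ is continuous and $\Theta(1)=0$. By Proposition \ref{Prop:Zeroes} and \eqref{Eq:Count}, $\Theta(D)>k\pi$. Hence $\Theta(d_\eps)=k\pi$ for some $d_\eps\in(1,D)$. The solution $w_\eps:=w_{\eps,d_\eps}$ satisfies $w_\eps'(\eps)=w_\eps'(\pi-\eps)=0$, and by \eqref{Eq:Count} it has exactly $k$ zeroes in $[\eps,\pi-\eps]$, none at the endpoints.

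\textbf{Step 2.} \emph{Passage to the limit.}
Proposition \ref{Prop:Zeroes}, applied to $w_\eps(\pi-r)$, shows that $|w_\eps(\pi-\eps)|<D$, since otherwise there would be more than $k$ zeroes. The energy on $[\eps,\pi-\eps]$ is largest at an endpoint, so it is at most $\max_{[-D,D]}G$. Thus $|w_\eps|+|w_\eps'|\leq C$ on $[\eps,\pi-\eps]$. Since $\rho$ increases on $[0,a_0]$,
\[
|w_\eps'(r)|=\frac1{\rho(r)}\left|\int_\eps^r\rho\,\varphi(w_\eps)\,ds\right|\leq Cr\qquad\text{for }r\in[\eps,a_0].
\]
By reflection, $|w_\eps'(r)|\leq C(\pi-r)$ on $[a_0,\pi-\eps]$. Therefore $|b\,w_\eps'|\leq C$, and the equation gives $|w_\eps''|\leq C$ on $[\eps,\pi-\eps]$.

Redefine $w_\eps$ on $[0,\eps]$ and $[\pi-\eps,\pi]$ by extending it as a constant on each. The resulting functions are bounded in $C^1[0,\pi]$, have uniformly Lipschitz derivatives, and still have exactly $k$ zeroes. By the Arzel\`a--Ascoli theorem they converge in $C^1[0,\pi]$, along a sequence $\eps\to0$, to a function $w$ with $w(0)\geq1$ and $w'(0)=w'(\pi)=0$. The integrated equation passes to the limit, so
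\[
\rho(r)w'(r)=-\int_0^r\rho\,\varphi(w)\,ds\qquad\text{for }r\in(0,\pi),
\]
and $w$ solves \eqref{Eq:ODE}. Since $(r\rho)'=(1+rb)\rho$, l'H\^opital's rule gives $w'(r)/r\to-\varphi(w(0))/(1+m_1)$ as $r\to0$. Hence $w''=-b\,w'-\varphi(w)$ has a finite limit at $0$, and by reflection also at $\pi$. Thus $w\in C^2[0,\pi]$.

\textbf{Step 3.} \emph{The limit has exactly $k$ zeroes.}
Since $w(0)\geq1$, the solution $w$ is nontrivial, and by uniqueness its zeroes in $(0,\pi)$ are simple. Suppose that $w(\pi)=0$. Then $E\leq E(\pi)=G(0)$ on $[a_0,\pi]$, so
\[
w'^2\leq2\bigl(G(0)-G(w)\bigr)\leq\mu w^2\qquad\text{on }[a_0,\pi].
\]
Gronwall's inequality, starting from $\pi$, gives $w\equiv0$ on this interval, a contradiction. So $w$ does not vanish at the endpoints and has only simple zeroes. Every function close enough to $w$ in $C^1[0,\pi]$ then has the same number of zeroes as $w$. In particular this holds for $w_\eps$ with $\eps$ small in the sequence, so that number is $k$. \qed

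\end{document}
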